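\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Dy}{\mathfrak{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\textbf{Optimal conditions for asynchronous exponential growth in the discrete growth-decay-fragmentation equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a condition on the rates under which the discrete growth-decay-fragmentation semigroup has the Asynchronous Exponential Growth property in every moment space of order $m>1$, and a summable version of it for the mass space, $m=1$. In a wide range of rates both conditions are necessary even for well-posedness, if the fragmentation kernel is allowed to vary over the usual class. We also determine when the semigroup is compact and, for moderate decay, when it is analytic.
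\end{abstract}

\section{Introduction}

In a population of clusters that gain and lose members and also break up, growth moves mass towards large sizes and fragmentation brings it back. If the second effect prevails, one expects that, after division by an exponential factor, every solution approaches a multiple of one fixed profile at a uniform exponential rate. This is the Asynchronous Exponential Growth (AEG) property. The basic question is how strong fragmentation has to be.

For a continuous size $x$, with growth rate $g$ and fragmentation rate $a$, a standard assumption at large sizes is $xa(x)/g(x)\to\infty$, see \cite{DG,CGY}. Lyapunov criteria for non-conservative semigroups, \cite{BCGM,VW}, allow for more. In particular, for self-similar kernels and no decay, Villemonais and Watson \cite[Proposition 1]{VW} replaced this assumption by a lower bound on the integrals $\int_{ux}^x a/g$, $0<u<1$. Bernard and Gabriel \cite{BG}, working with polynomially growing $a$, obtained AEG in spaces of moments of order greater than one and left the case of the first moment open.

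In the discrete case, AEG for pure fragmentation was derived from compactness in \cite{BL}. The full equation, with growth, decay and fragmentation rates $g_n,d_n,a_n$, was treated by Banasiak, Joel and Shindin \cite{BJS}. Their main result, \cite[Theorem 3]{BJS}, gives AEG in the space $X_m$ of sequences with finite $m$th moment, $m>1$, provided the kernel is admissible in the sense of \eqref{adm} below and
\begin{equation}\label{old}
g_n+d_n=O(a_n),\qquad a_n\to\infty .
\end{equation}
The proof rests on the analyticity and compactness of the semigroup and does not reach the mass space $X_1$. Kerr, Lamb and Langer \cite{KLL} later pointed out that no general criterion of analyticity in $X_1$ was known even for pure fragmentation.

In this paper we replace \eqref{old} by the single condition
\begin{equation}\label{R}
\lim_{n\to\infty}\sum_{n\le k<\rho n}x_k=\infty\quad\text{for every }\rho>1,
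\end{equation}
where $x_0=0$ and $g_nx_n=a_n+d_nx_{n-1}/(1+x_{n-1})$. If $d_n=O(a_n)$, one can write $a_k/g_k$ instead of $x_k$ in \eqref{R}. Our main result, Theorem \ref{main}, shows that \eqref{R} gives AEG for all $m>1$ and all admissible kernels, with no further assumption on the rates. It also shows that \eqref{R} is necessary. If it fails, while $a_n\to\infty$ and $\min\{g_n,d_n\}=o(n^2a_n)$, then for some admissible kernel the problem is ill posed in every $X_m$. Here $o$ cannot be replaced by $O$. The same theorem contains a corresponding pair of results for $X_1$. In particular, under \eqref{old} AEG holds exactly for $m\ge1$, which answers the discrete counterpart of the question in \cite{BG}. Theorem \ref{reg} deals with compactness and analyticity, including analyticity in $X_1$.

The use of Lyapunov functions is classical, and the sufficiency of \eqref{R} for $m>1$ is related to the result of \cite{VW} quoted above, though we allow arbitrary decay and kernels that are not self-similar. We know of no earlier version of the converse statements or of the results in $X_1$. The converse statements concern the class of admissible kernels as a whole: an individual kernel may give AEG without \eqref{R}, see Example \ref{exP}.

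\section{The model}

Let $f_n(t)$ be the number of clusters of size $n$. Such a cluster gains a monomer at rate $g_n$, loses one at rate $d_n$ and splits at rate $a_n$, producing on average $b_{k,n}$ clusters of size $k<n$. With $\theta_n=g_n+d_n+a_n$ and $g_0f_0=0$, this gives
\begin{equation}\label{eq}
\frac{df_n}{dt}=(\mathcal Uf)_n:=g_{n-1}f_{n-1}-\theta_nf_n+d_{n+1}f_{n+1}+\sum_{i>n}a_ib_{n,i}f_i,\quad n\ge1.
\end{equation}
Throughout, $a_1=d_1=0$, $g_n>0$ for $n\ge1$ and, for $n\ge2$,
\[
a_n>0,\qquad d_n\ge0,\qquad b_{k,n}\ge0,\qquad \sum_{k<n}kb_{k,n}=n.
\]
Positivity of all $g_n$ is needed for irreducibility, here as well as in \cite{BJS}. The numbers $p_{n,k}=kb_{k,n}/n$, $k<n$, form a probability vector. We call the kernel \emph{admissible} if
\begin{equation}\label{adm}
\Delta:=\inf_{n\ge2}\sum_{k<n}p_{n,k}\Bigl(1-\frac kn\Bigr)>0.
\end{equation}
Let $\Delta^{(m)}_n=n^m-\sum_{k<n}k^mb_{k,n}$. For $m>1$, the functions $1-z^{m-1}$ and $1-z$ are comparable on $[0,1]$. Hence \eqref{adm} is equivalent to $\liminf n^{-m}\Delta_n^{(m)}>0$ for one, or for every, $m>1$, which is the condition on the kernel in \cite{BJS}.

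Products and inequalities of sequences are understood componentwise, and intervals consist of integers. We write $\iota=(n)_{n\ge1}$, $\one=(1,1,\ldots)$ and $\langle v,f\rangle=\sum v_nf_n$. Further, $\delta_n$ is the $n$th unit vector, $P_N$ is the projection onto the first $N$ coordinates and $c_{00}$ is the space of finitely supported sequences. The positive constants $c,C$ may change from line to line.

For $m\ge0$, $X_m$ is the space of complex sequences with $\|f\|_{[m]}=\langle\iota^m,|f|\rangle<\infty$. We say that \eqref{eq} is \emph{well posed} in $X_m$ if $\mathcal U|_{c_{00}}$ has a closure $U_m$ in $X_m$ that generates a positive $C_0$-semigroup $(G_m(t))_{t\ge0}$. Since $c_{00}$ is a core for the generator in \cite[Theorem 3]{BJS}, this is the semigroup considered there. It has the \emph{AEG property} if there are $s\in\mathbb R$, $\zeta>0$ and strictly positive $e\in X_m$, $h\in X_m^*$ such that
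\[
\|e^{-st}G_m(t)f-\langle h,f\rangle e\|_{[m]}\le Ce^{-\zeta t}\|f\|_{[m]},\qquad f\in X_m,\ t\ge0.
\]

We mostly work with the transposed matrix $L=J+aB$, where
\[
(Jv)_n=g_n(v_{n+1}-v_n)-d_n(v_n-v_{n-1})-a_nv_n,\qquad (Bv)_n=\sum_{k<n}b_{k,n}v_k .
\]
All these sums are finite, and $\langle v,\mathcal Uf\rangle=\langle Lv,f\rangle$ for $f\in c_{00}$. The off-diagonal entries of $L$ and $J$ are nonnegative, which has two standard consequences. First, by the triangle inequality,
\begin{equation}\label{kato}
\langle W,|(\mu-\mathcal U)f|\rangle\ge\bigl\langle(|\mu+\theta|-\theta)W-LW,|f|\bigr\rangle
\end{equation}
for $W\ge0$, $\mu\in\mathbb C$ and $f\in c_{00}$.

Second, we have the \emph{comparison principle}. Let $\mathcal M$ be $L$ or $J$, and suppose that $(\lambda-\mathcal M)v>0$ for some $v>0$. For $J$ and $\lambda>0$ one can take $v=\one$. If $(\lambda-\mathcal M)u\ge0$ on a finite interval $I$, and $u\ge0$ at the sites outside $I$ that enter these inequalities, then $u\ge0$ on $I$. Indeed, if $\min_Iu/v=-c<0$ were attained at $n$, then $[(\lambda-\mathcal M)(u+cv)]_n$ would be both positive and nonpositive.

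\section{Analysis of the tridiagonal part}

For $\lambda\ge0$ let $x_0^\lambda=0$ and
\begin{equation}\label{x}
g_nx_n^\lambda=\lambda+a_n+d_n\frac{x^\lambda_{n-1}}{1+x^\lambda_{n-1}},\qquad
\phi_n^\lambda=\prod_{k=1}^{n-1}(1+x_k^\lambda),\qquad n\ge1.
\end{equation}
Then $(\lambda-J)\phi^\lambda=0$. We omit the superscript when $\lambda=0$. Note that $x^\lambda\ge x$ and $a_n\le g_nx_n\le a_n+d_n$. We put
\[
\varepsilon_n=\frac{\phi_n}{n}\sum_{k>n}\frac1{\phi_k}\in(0,\infty].
\]
In probabilistic terms, $\phi_n/\phi_k$ is the chance that a cluster of size $n$ reaches the size $k>n$ before it splits, and $\varepsilon_n$ is its mean maximal relative gain in size. We shall not use this interpretation.

For a nondecreasing sequence $F\ge0$, with $F_0=0$, define
\[
(H^\lambda F)_n=\sum_{k\ge1}(F_k-F_{k-1})\min\Bigl\{1,\frac{\phi^\lambda_n}{\phi^\lambda_k}\Bigr\}
=F_n+\phi_n^\lambda\sum_{k>n}\frac{F_k-F_{k-1}}{\phi_k^\lambda}.
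\]
This sequence is nondecreasing and $F\le H^\lambda F\le\sup F$. Also, $H\iota=\iota(1+\varepsilon)$.

\begin{proposition}\label{tri}
\begin{enumerate}
\item If $H^\lambda F$ is finite, then
\begin{equation}\label{H}
[(\lambda-J)H^\lambda F]_n=(\lambda+a_n)F_n+d_n\frac{x^\lambda_{n-1}}{1+x^\lambda_{n-1}}(F_n-F_{n-1}).
\end{equation}
\item Condition \eqref{R} is equivalent to each of the following:
\begin{enumerate}
\item[(a)] $\phi_{\lceil\rho n\rceil}/\phi_n\to\infty$ for every $\rho>1$;
\item[(b)] $\varepsilon_n\to0$.
\end{enumerate}
It implies $(H\iota^m)_n=n^m(1+o(1))$ for every $m\ge1$.
\item If $A_n:=\inf_{k\ge n}kx_k>1$, then $\varepsilon_n\le1/(A_n-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
ad 1.) Let $u=\min\{1,\phi^\lambda/\phi^\lambda_k\}$. Then $[(\lambda-J)u]_n$ equals $0$ for $n<k$ and $\lambda+a_n$ for $n>k$. For $n=k$ it equals $\lambda+a_k+d_kx^\lambda_{k-1}/(1+x^\lambda_{k-1})$. Multiply by $F_k-F_{k-1}$ and sum over $k$.

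ad 2.) If $\Sigma$ is the sum in \eqref{R}, then $1+\Sigma\le\phi_{\lceil\rho n\rceil}/\phi_n\le e^\Sigma$, so \eqref{R} is equivalent to (a). The rest is a Karamata type property of rapidly varying sequences, cf.\ \cite[Section 2.4]{BGT}. Assume (a) and fix $\rho>1$, $A>\rho^{2m}$. For large $n$, iteration gives $\phi_k\ge A^i\phi_n$ whenever $k\ge\rho^{2i}n$. Hence
\[
n^m\le(H\iota^m)_n\le\sum_{i\ge0}A^{-i}(\rho^{2i+2}n)^m=\frac{\rho^{2m}n^m}{1-\rho^{2m}/A}.
\]
Letting $A\to\infty$ and $\rho\to1$, we get the last claim and, for $m=1$, (b). Conversely,
\begin{equation}\label{epslow}
\varepsilon_n\ge(\rho-1)\phi_n/\phi_{\lceil\rho n\rceil},
\end{equation}
so (b) implies (a).

ad 3.) Sum over $k\ge n$ the inequalities
\[
\frac k{\phi_k}-\frac{k+1}{\phi_{k+1}}=\frac{kx_k-1}{\phi_{k+1}}\ge\frac{A_n-1}{\phi_{k+1}}.\qedhere
\]
\end{proof}

\section{Growth-fragmentation equation}

A \emph{Lyapunov function of order} $m\ge1$ is a sequence $V$ such that $c\iota^m\le V\le C\iota^m$ and $(LV)_n\le0$ for large $n$. The norm $\|f\|_V=\langle V,|f|\rangle$ is then equivalent to $\|f\|_{[m]}$. We write $\mathcal U_N=P_N\mathcal UP_N$.

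\begin{proposition}\label{gen}
\begin{enumerate}
\item If there are Lyapunov functions of orders $m$ and $m'>m$, then \eqref{eq} is well posed in $X_m$ and $G_m(t)$ is the increasing strong limit of $e^{t\mathcal U_N}P_N$.
\item Let \eqref{eq} be well posed in $X_m$, $m\ge0$, and let $\lambda$ be sufficiently large. Then $v_n=\|R(\lambda,U_m)\delta_n\|_{[m]}$ satisfies
\begin{equation}\label{v}
0<v\le C\iota^m,\qquad(\lambda-L)v=\iota^m,
\end{equation}
and $\phi^\lambda$ is unbounded.
\end{enumerate}
\end{proposition}

\begin{proof}
ad 1.) Let $V,V'$ be the two functions and choose $\omega\ge0$ such that $LV\le\omega V$ and $LV'\le\omega V'$ everywhere. The operators $e^{t\mathcal U_N}P_N$ are positive and increase with $N$, and $\|e^{t\mathcal U_N}\|_V\le e^{\omega t}$. For $f\in c_{00}$ and large $N$ we have $\mathcal U_Nf=\mathcal Uf$. By the Trotter--Kato theorem, \cite[Theorem III.4.9]{EN}, it remains to show that $(\omega+1-\mathcal U)c_{00}$ is dense.

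Let a real $w\in X_m^*$ annihilate this space. Then $Lw=(\omega+1)w$ and $w_n/V'_n\to0$. The comparison principle, applied to $\kappa V'\pm w$ on long intervals $[1,N]$, gives $|w|\le\kappa V'$ for every $\kappa>0$. Thus $w=0$.

ad 2.) By positivity of the resolvent, $v=R(\lambda,U_m)^*\iota^m$, and this gives \eqref{v}. In particular, the comparison principle holds for $\lambda-L$. Since $g_n>0$, the recurrence $Lw=\lambda w$, $w_1=1$, has a solution. If $w_{N+1}\le0$ for some $N$, the principle applied to $-w$ on $[1,N]$ gives $w_1\le0$. Hence $w>0$ and so $(\lambda-J)w=aBw\ge0$.

Applying the principle for $J$ to $w-(w_{N+1}/\phi^\lambda_{N+1})\phi^\lambda$ on $[1,N]$ and evaluating at $n=1$, we get $w_{N+1}\le\phi_{N+1}^\lambda$. If $\phi^\lambda$ were bounded, $w$ would be a nonzero element of $X_m^*$ annihilating the dense space $(\lambda-\mathcal U)c_{00}$.
\end{proof}

For the space $X_1$ we need the dyadic blocks $D_j=[2^j,2^{j+1})$ and the class $\Dy$ of sequences with
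\[
\|\eta\|_\Dy=\sum_{j\ge0}\max_{n\in D_j}|\eta_n|<\infty.
\]
For a nonincreasing $\eta\ge0$ this means $\sum\eta_n/n<\infty$. In quotients by $a$, the entry with $n=1$ is taken to be $0$.

\begin{theorem}\label{lyap}
Let the kernel be admissible.
\begin{enumerate}
\item If \eqref{R} holds and $m>1$, then $V=H\iota^m$ is a Lyapunov function of order $m$, and $(LV)_n\le-ca_nV_n$ for large $n$.
\item If $\varepsilon\in\Dy$, then there is a Lyapunov function of order $1$. Moreover, there are $N$ and $C$ such that for each nonnegative $\eta\in\Dy$ some sequence $W^\eta$ satisfies
\begin{equation}\label{W}
0\le W^\eta\le C\|\eta\|_\Dy\,\iota,\qquad(LW^\eta)_n\le-na_n\eta_n\quad\text{for }n>N.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
ad 1.) By Proposition \ref{tri}, $JV\le-a\iota^m$ and, for every $\kappa>0$, $V\le(1+\kappa)\iota^m+C_\kappa\iota$. Since $B\iota=\iota$ for $n\ge2$,
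\[
(LV)_n\le a_n\bigl(\kappa n^m-\Delta_n^{(m)}+C_\kappa n\bigr).
\]
It suffices to take $\kappa<\liminf n^{-m}\Delta_n^{(m)}$.

ad 2.) Let $(pu)_n=\sum_kp_{n,k}u_k$, so that $B(\iota u)=\iota\,pu$. Put $\chi_j(n)=n/(n+2^j)$ and $\xi_j=\chi_j(1-\chi_j)$. Then $\xi_j\ge2/9$ on $D_j$ and
\[
\chi_j(n)-\chi_j(k)=\chi_j(n)\Bigl(1-\frac kn\Bigr)\bigl(1-\chi_j(k)\bigr).
\]
The last two factors decrease in $k$. Hence Chebyshev's sum inequality and \eqref{adm} give, for $n\ge2$,
\[
\chi_j-p\chi_j\ge\Delta\,\chi_j\,p(1-\chi_j)\ge\Delta\max\{\xi_j,p\xi_j\}.
\]
Let $C_0=9/\Delta$ and $\Phi^\eta=C_0\,\iota\sum_j(\max_{D_j}\eta)\chi_j$. The increments of $\iota\chi_j$ lie in $[0,1]$. Therefore
\begin{equation}\label{Phi}
0\le\Phi^\eta_n-\Phi^\eta_{n-1}\le C_0\|\eta\|_\Dy,\qquad
\Phi^\eta-B\Phi^\eta\ge\iota\eta+B(\iota\eta),
\end{equation}
where the second inequality holds for $n\ge2$.

Choose $N$ so that $\varepsilon'=\varepsilon\one_{\{n>N\}}$ satisfies $3C_0\|\varepsilon'\|_\Dy\le1$, and let $F=\iota+\Phi^{3\varepsilon'}$. The increments of $F$ lie in $[1,2]$, so $HF\le F+2\iota\varepsilon$. Define $V_n=(HF)_n$ for $n>N$ and $V_n=F_n/2$ for $n\le N$. Then $\iota/2\le V\le C\iota$, $V\le HF$ and
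\[
V\le F+2\iota\varepsilon'-\tfrac12\iota\one_{\{n\le N\}}.
\]
For $n>N$ we have $JV\le JHF\le-aF$ and, by \eqref{Phi}, $BF\le F-3B(\iota\varepsilon')$. Hence, for these $n$ and some $c_1>0$,
\[
LV\le-aB\bigl(\iota\varepsilon'+\tfrac12\iota\one_{\{n\le N\}}\bigr)\le-c_1aB(\iota\varepsilon).
\]
Thus $V$ is a Lyapunov function.

Next, $H\Phi^\eta\le\Phi^\eta+C_0\|\eta\|_\Dy\,\iota\varepsilon$, so \eqref{H} and \eqref{Phi} yield
\[
LH\Phi^\eta\le-a\iota\eta+C_0\|\eta\|_\Dy\,aB(\iota\varepsilon).
\]
Therefore $W^\eta=H\Phi^\eta+c_1^{-1}C_0\|\eta\|_\Dy V$ satisfies \eqref{W}.
\end{proof}

We turn to the converse results. The idea of the first one is that, if \eqref{R} fails, a cluster can gain a fixed fraction of its mass before splitting. A kernel that returns the fragments to the starting size then creates loops in which mass multiplies arbitrarily fast.

\begin{theorem}\label{ill}
\begin{enumerate}
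\item Let $a_n\to\infty$ and $\min\{g_n,d_n\}=o(n^2a_n)$. If \eqref{R} fails, there is an admissible kernel for which \eqref{eq} is not well posed in any $X_m$, $m\ge0$. If $\phi$ is bounded, this is so for every kernel.
\item Let $1/a\in\Dy$ and $d/(\iota a)\in\Dy$. If $\varepsilon\notin\Dy$, there is an admissible kernel for which \eqref{eq} is not well posed in $X_1$.
\item Let $a_n\to\infty$, $d_n=o(na_n)$ and let \eqref{R} hold. Then for no admissible kernel is \eqref{eq} well posed in $X_m$ with $0\le m<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
ad 1.) \emph{Step 1: choice of sites.} There are $\rho\in(1,2)$, $C_1>0$ and infinitely many $N$ with $\sum_{N\le k<\rho N}x_k\le C_1$. Put
\[
\beta=\frac{\rho-1}8,\qquad\kappa=\frac{\beta e^{-2C_1}}4,
\]
and fix an integer $q\ge2C_1/\kappa$. For each large $N$ as above let $\ell=\lfloor(\rho-1)N/(3q)\rfloor$ and pick $n\in\{N,N+\ell,\ldots,N+(q-1)\ell\}$ with
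\[
\sum_{n\le k<n+\ell}x_k\le C_1/q.
\]
The intervals $(n,n+\ell]$ and $(n+q\ell,n+(q+1)\ell]$ lie in $(N,\rho N)$, and $q\ell\ge\beta n$. Let $S$ and $S'$, respectively, be the sets of those $k$ in these intervals for which $x_{k-1}+x_k\le4C_1/\ell$. Each set has at least $\ell/2$ elements.

For $k\in S\cup S'$ we have $g_kx_k\le4C_1g_k/\ell$ and, by \eqref{x}, $g_kx_k\le a_k+4C_1d_k/\ell$. Since $\ell$ is comparable with $k$,
\begin{equation}\label{good}
g_kx_k\le a_k+\frac{4C_1}\ell\min\{g_k,d_k\}=o(\ell a_k),\qquad k\in S\cup S',
\end{equation}
uniformly as $N\to\infty$.

\emph{Step 2: $x^\lambda_k/x_k\to1$ for every $\lambda>0$.} For $k\ge2$ let $z_k=x_k^\lambda/x_k-1\ge0$ and $t_k=a_k/(g_kx_k)\in(0,1]$. By \eqref{x},
\[
z_k\le t_k\frac\lambda{a_k}+(1-t_k)z_{k-1},\qquad k\ge3.
\]
For any $\sigma>0$ and large $k$, this gives $(z_k-\sigma)_+\le(1-t_k)(z_{k-1}-\sigma)_+$. By \eqref{good}, $\sum_kt_k=\infty$, and hence $z_k\to0$.

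If $\phi$ is bounded, that is, $\sum x_k<\infty$, it follows that every $\phi^\lambda$ is bounded. Proposition \ref{gen}.2 then excludes well-posedness for all kernels. From now on let $\phi$ be unbounded.

\emph{Step 3: the kernel.} Among the sites $n$ of Step 1 choose $1<n_1<n_2<\ldots$ with $n_{i+1}>2n_i$ and $\phi_{n_{i+1}}/\phi_{n_i}\to\infty$. Put $b_{1,k}=k$ for $2\le k\le n_1$ and
\[
b_{n_i,k}=(1-\kappa)\frac k{n_i},\qquad b_{1,k}=\kappa k\qquad\text{for }n_i<k\le n_{i+1},
\]
with all other entries zero. This kernel is admissible, with $\Delta\ge\kappa/2$.

Suppose that \eqref{eq} is well posed in some $X_m$ and take $\lambda>0$ and $v$ from \eqref{v}. Let $i$ be large, $n=n_i$, $n'=n_{i+1}$ and $w=v/v_n$. Then
\begin{equation}\label{super}
[(\lambda-J)w]_k\ge(1-\kappa)a_k\frac kn\one_{\{k>n\}},\qquad1\le k<n'.
\end{equation}
With $S,S'$ the sets attached to $n$, define
\[
F_k=\frac{|S\cap[1,k]|}{|S|}+\beta\frac{|S'\cap[1,k]|}{|S'|},\qquad
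u=(1-2\kappa)H^\lambda F-\frac{2\phi^\lambda}{\phi^\lambda_{n'}}.
\]
Since $q\ell\ge\beta n$, we have $F_k\le(k/n)\one_{\{k>n\}}$. Also $F\le2$, so $u_{n'}\le0$.

For this $F$, the last term in \eqref{H} vanishes outside $S\cup S'$. At $k\in S\cup S'$ it is at most $2g_kx_k^\lambda/\ell$, which is $o(a_k)$ by \eqref{good} and Step 2. As also $\lambda=o(a_k)$, for large $i$ the sequence $(\lambda-J)u$ does not exceed the right hand side of \eqref{super}. The comparison principle on $[1,n')$ gives $u_n\le w_n=1$.

On the other hand, $x_k^\lambda\le2x_k$ for $k\ge n$ if $i$ is large. Therefore
\[
(H^\lambda F)_n\ge e^{-2C_1/q}+\beta e^{-2C_1}\ge1+3\kappa.
\]
Moreover, $\phi^\lambda_n/\phi^\lambda_{n'}\le\phi_n/\phi_{n'}\to0$. Thus $u_n\ge(1-2\kappa)(1+3\kappa)-o(1)$. Since $\kappa<1/6$, this exceeds $1$ for large $i$, a contradiction.

ad 2.) The assumptions imply $a_n\to\infty$ and $d_n=o(na_n)$, so by item 1 we may assume \eqref{R}. There are $r\in\{0,1,2,3\}$ and $n_i\in D_{4i+r}$, $i\ge1$, with $\sum_i\varepsilon_{n_i}=\infty$. Note that $n_{i+1}\ge8n_i$. Put $b_{1,k}=k$ for $2\le k<n_2/2$ and
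\[
b_{n_{i-1},k}=k/n_{i-1}\qquad\text{for }n_i/2\le k<n_{i+1}/2,\ i\ge2,
\]
with all other entries zero. This kernel is admissible.

Suppose that \eqref{v} holds with $m=1$ and $\lambda>0$. The numbers $w_i=v_{n_i}/n_i$ are then positive and bounded. Let $i$ be large, $n=n_i$, $I=(n/2,2n)$ and
\[
\sigma_i=\max_{k\in I}\Bigl(\frac\lambda{a_k}+\frac{d_k}{ka_k}\Bigr).
\]
By assumption, $\sum\sigma_i<\infty$. On $I$ we have $(\lambda-J)v\ge w_{i-1}a\iota$. Consider
\[
u=H\iota-\frac{4n\phi}{\phi_{2n}}-2(n-\iota)_+-10\sigma_in\one.
\]
Since $(H\iota)_k\le2k$ for large $k$, we have $u\le0$ at $\lfloor n/2\rfloor$ and at $2n$. Using $-JH\iota\le a\iota+d$ and $J(n-\iota)_+\le d$, we obtain
\[
[(\lambda-J)u]_k\le ka_k+3d_k+4\lambda n-10\sigma_ina_k\le ka_k,\qquad k\in I.
\]
By comparison, $v_n\ge w_{i-1}u_n$, that is,
\[
w_i\ge w_{i-1}\bigl(1+\varepsilon_n-4\phi_n/\phi_{2n}-10\sigma_i\bigr).
\]
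By \eqref{epslow} with $\rho=3/2$ and Proposition \ref{tri}.2, $\phi_n/\phi_{2n}=o(\varepsilon_n)$. Hence $w_i\ge w_{i-1}(1+\varepsilon_{n_i}/2-10\sigma_i)$ for large $i$. This forces $w_i\to\infty$, a contradiction.

ad 3.) Suppose that \eqref{v} holds with $\lambda>0$, and let $m<q<1$. Since $z^{q-1}-1\ge(1-q)(1-z)$ on $(0,1]$,
\[
(L\iota^q)_n\ge\bigl((1-q)\Delta a_n-d_n/n\bigr)n^q .
\]
Let $V=H\iota^2$. Choose $N$ so that $L\iota^q\ge\lambda\iota^q$ and $LV\le0$ for $n>N$, and then $C$ so that $Cv\ge\iota^q$ on $[1,N]$. The comparison principle on long intervals $(N,N']$ gives $Cv+\kappa V\ge\iota^q$ for every $\kappa>0$. Thus $Cv\ge\iota^q$, which contradicts \eqref{v}.
\end{proof}

\section{Asynchronous exponential growth}

The next result needs neither compactness nor analyticity. The spectral gap comes from the fact that the number of clusters increases. For a similar use of a subsolution, see \cite[Theorem 2]{VW}.

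\begin{proposition}\label{crit}
Suppose that there are Lyapunov functions of orders $m$ and $m'>m$.
\begin{enumerate}
\item The semigroup $(G_m(t))_{t\ge0}$ has the AEG property, with $s>0$.
\item Suppose also that there is $C$ such that for each $y>0$ some sequence $V^y$ satisfies $C^{-1}\iota^m\le V^y\le C\iota^m$ and $(LV^y)_n\le-yn^m$ for large $n$. Then $G_m(t)$ is compact for $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be a Lyapunov function of order $m$ with $LV\le-yV$ for $n>N$, where $y\ge0$ and $N\ge2$. For large $\gamma$ we have $(L-\gamma P_N)V\le-yV$ everywhere. By \eqref{kato}, applied to the matrix $\mathcal U-\gamma P_N$, the semigroup generated by $U_m-\gamma P_N$ satisfies $\|\tilde G(t)\|_V\le e^{-yt}$. The difference
\[
G_m(t)-\tilde G(t)=\gamma\int_0^tG_m(t-r)P_N\tilde G(r)\,dr
\]
is compact, since $r\mapsto G_m(t-r)P_N$ is a norm continuous family of finite rank operators. Thus, in the norm $\|\cdot\|_V$, $G_m(t)$ lies within $e^{-yt}$ of a compact operator. Taking $V=V^y$ and letting $y\to\infty$, we get item 2. Taking $y=0$, we see that the essential growth bound is at most $0$.

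We now show that the growth bound is positive. We have $(L\one)_1=0$ and $(L\one)_n=a_n(\sum_kb_{k,n}-1)>0$ for $n\ge2$. The sequence $\hat V=V\one_{\{n>N\}}$ satisfies $(L\hat V)_n\le0$ for all $n\ne N$. Hence, for small $\kappa>0$, the sequence $u=\one-\kappa\hat V$ satisfies $Lu\ge0$ and $(Lu)_N>0$. Its positive part $u_+$ has the same two properties and is supported in some $[1,M]$.

The $M\times M$ block of $\mathcal U_M$ is irreducible, because $g_n>0$ and every $n\ge2$ has a daughter size $k<n$. If $\lambda_M$ is its Perron eigenvalue and $f$ the strictly positive eigenvector, then
\[
\lambda_M\langle u_+,f\rangle=\langle Lu_+,f\rangle>0.
\]
Since $G_m(t)\ge e^{t\mathcal U_M}P_M$, the growth bound is at least $\lambda_M>0$. The same inequality, used for all $M$, shows that the semigroup is irreducible.

The growth bound thus exceeds the essential one. Hence it equals the spectral bound $s$, \cite[Corollary IV.2.11]{EN}, and $(e^{-st}G_m(t))_{t\ge0}$ is quasi-compact. By \cite[Theorem VI.3.5]{ENs}, a positive, irreducible, quasi-compact semigroup with spectral bound $0$ converges exponentially in operator norm to a projection $\langle h,\cdot\rangle e$ with strictly positive $e$ and $h$. This proves item 1.
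\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
\begin{enumerate}
\item Let the kernel be admissible and let \eqref{R} hold, that is, $\varepsilon_n\to0$. Then, for every $m>1$, \eqref{eq} is well posed in $X_m$ and the semigroup has the AEG property. It is compact if $a_n\to\infty$.
\item Let the kernel be admissible and let $\varepsilon\in\Dy$. Then \eqref{eq} is well posed in $X_1$ and the semigroup has the AEG property. It is compact if $1/a\in\Dy$.
\item If $a_n\to\infty$ and $\min\{g_n,d_n\}=o(n^2a_n)$, the following are equivalent:
\begin{enumerate}
\item[(a)] condition \eqref{R} holds;
\item[(b)] for every admissible kernel and every $m>1$, \eqref{eq} is well posed in $X_m$ and the semigroup has the AEG property;
\item[(c)] for every admissible kernel, \eqref{eq} is well posed in some $X_m$, $m\ge0$.
\end{enumerate}
\item If $1/a\in\Dy$ and $d/(\iota a)\in\Dy$, the following are equivalent:
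\begin{enumerate}
\item[(a)] $\varepsilon\in\Dy$;
\item[(b)] for every admissible kernel, \eqref{eq} is well posed in $X_1$ and the semigroup has the AEG property;
\item[(c)] for every admissible kernel, \eqref{eq} is well posed in $X_1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
ad 1.) Theorem \ref{lyap}.1 provides Lyapunov functions of all orders greater than $1$, so Propositions \ref{gen} and \ref{crit} apply. If $a_n\to\infty$, we take $V^y=H\iota^m$ for all $y$.

ad 2.) Since $\varepsilon\in\Dy$ implies \eqref{R}, Theorem \ref{lyap} gives a Lyapunov function $V$ of order $1$ and one of order $2$. If $1/a\in\Dy$, we take $V^y=V+W^\eta$ with $\eta=(y/a)\one_{\{n>M\}}$ and $M$ so large that $\|\eta\|_\Dy\le1$.

ad 3.) and 4.) The implications (a)$\Rightarrow$(b) are items 1 and 2, and (b)$\Rightarrow$(c) is trivial. Finally, (c)$\Rightarrow$(a) is Theorem \ref{ill}, items 1 and 2.
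\end{proof}

\begin{remark}
If $g_n=O(a_n)$, then $x_n\ge c$ for $n\ge2$, and Proposition \ref{tri}.3 gives $\varepsilon_n=O(1/n)$. Thus the second assumption in \eqref{old} and the bound on $d_n$ can both be dropped from \cite[Theorem 3]{BJS}, and its conclusion extends to $m=1$. Under \eqref{old} it does not extend to any $m<1$, by Theorem \ref{ill}.3.
\end{remark}

\begin{remark}
The sequences $x$ and $\varepsilon$ do not change if $g_n,d_n,a_n$ are all multiplied by the same positive factor depending on $n$. Such a factor can always make $1/a\in\Dy$. Hence, when $\min\{g_n,d_n\}=o(n^2a_n)$, \eqref{R} is the weakest condition on the ratios $g_n:d_n:a_n$ that guarantees AEG for all admissible kernels, with no reference to the size of $a_n$.
\end{remark}

\section{Compactness and analyticity}

\begin{theorem}\label{reg}
Let the kernel be admissible and let \eqref{R} hold.
\begin{enumerate}
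\item Let $m>1$, $\tau_0=0$ and $g_n\tau_n=n^m+d_n\tau_{n-1}/(1+x_{n-1})$. The semigroup $(G_m(t))_{t\ge0}$ is compact if and only if
\[
u_n:=\phi_n\sum_{k\ge n}\frac{\tau_k}{\phi_{k+1}}=o(n^m).
\]
\item Let $m>1$ and $d_n=O(a_n)$. The semigroup $(G_m(t))_{t\ge0}$ is analytic if and only if there is $C$ such that, for every finite interval $I$,
\begin{equation}\label{An}
\sum_{k\in I}\frac{1+a_k}{g_k}\le1\quad\Longrightarrow\quad\sum_{k\in I}\frac1{g_k}\le C\max_{k\in I}\frac1{g_k}.
\end{equation}
\item Let $g_n+d_n=O(a_n)$. Suppose that there is $A$ such that each of the sets $\{n:\,2^i\le a_n<2^{i+1}\}$, $i\ge0$, meets at most $A$ of the blocks $D_j$. Then $(G_1(t))_{t\ge0}$ is analytic in $X_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
ad 1.) For a sequence $w$ let $\tau_k[w]=\phi_{k+1}(w_k/\phi_k-w_{k+1}/\phi_{k+1})$, $k\ge1$. As $J\phi=0$,
\[
-(Jw)_k=g_k\tau_k[w]-d_k\frac{\tau_{k-1}[w]}{1+x_{k-1}}.
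\]
Hence $-Ju=\iota^m$ if $u$ is finite. Moreover, if $w\ge0$ and $-Jw\ge\iota^m$, then $\tau[w]\ge\tau$ by induction, and so $w\ge u$.

Let $u_n=o(n^m)$ and $V=H\iota^m$. Then also $(Bu)_n=o(n^m)$. The sequence $V^y=V+\min\{yu,V\}$ lies between $V$ and $2V$. For large $n$, Theorem \ref{lyap}.1 gives
\[
LV^y\le LV+yLu\le-y\iota^m+a(yBu-cV)\le-y\iota^m.
\]
Compactness follows from Proposition \ref{crit}.2.

Conversely, let the semigroup be compact and let $\lambda$ be large. The vectors $n^{-m}R(\lambda,U_m)\delta_n$ form a relatively compact set in $X_m$. For $1<m'<m$, the semigroups in $X_m$ and $X_{m'}$ are consistent by Proposition \ref{gen}.1, so these vectors tend to $0$ in $X_{m'}$. Hence they tend to $0$ in $X_m$, that is, $v_n=o(n^m)$ in \eqref{v}. Then $-Jv\ge\iota^m-\lambda v\ge\iota^m/2$ for large $n$. Choosing first $c_1$ and then $c_2$ large, we find that $w=2v+c_1\delta_1+c_2\one$ satisfies $-Jw\ge\iota^m$ everywhere. Thus $u\le w$ and $u_n=o(n^m)$.

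ad 2.) By \cite[Theorem II.4.6]{EN}, analyticity is equivalent to the existence of $\lambda\ge1$, larger than the growth bound, such that
\begin{equation}\label{sect}
y\|f\|_{[m]}\le C\|(\mu-\mathcal U)f\|_{[m]},\qquad f\in c_{00},\quad\operatorname{Re}\mu\ge\lambda,\quad y=|\operatorname{Im}\mu|.
\end{equation}
Only large $y$ need to be checked. By \eqref{kato}, it suffices to find for each large $y$ a sequence $W$ such that
\begin{equation}\label{suff}
0\le W\le C\iota^m,\qquad(|\mu+\theta|-\theta)W-LW\ge cy\iota^m,
\end{equation}
with constants independent of $\mu$. We shall use
\begin{equation}\label{mod}
|\mu+\theta_n|-\theta_n\ge\max\Bigl\{1,\frac{y^2}{2\theta_n+y}\Bigr\}.
\end{equation}

Assume \eqref{An}, let $y\ge1$ and put $r_k=(1+a_k+y\one_{\{g_k\le y\}})/g_k$. We claim that, with $C_2$ independent of $y$,
\begin{equation}\label{greedy}
\sum_{k\in I}\frac y{g_k}\le C_2\Bigl(1+\sum_{k\in I}r_k\Bigr)\qquad\text{for all finite intervals }I.
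\end{equation}
To see this, cut $I$ from the left into pieces. Each piece consists of a maximal, possibly empty, run with $\sum r_k<1$ and of the next site of $I$, if there is one. There are at most $1+\sum_Ir_k$ pieces. On a run we have $g_k>y$, so by \eqref{An} it contributes at most $C$ to the left hand side. The final site of a piece contributes at most $1+r_k$. This proves \eqref{greedy}.

As in Lindley's recursion, let
\[
T_n=\sup_{l\ge n}\sum_{n\le k<l}\Bigl(\frac y{g_k}-C_2r_k\Bigr).
\]
Then $0\le T\le C_2$ and $g_n(T_{n+1}-T_n)\le C_2g_nr_n-y$. Let $V=H\iota^m$ and choose $N$ so that $LV\le-caV$ for $n>N$. We have $V_n\le V_{n+1}\le CV_n$ and $d_nV_{n-1}+a_n(BV)_n\le Ca_nV_n$. Hence, for $n>N$,
\begin{align*}
[L(TV)]_n&\le T_n(LV)_n+g_nV_{n+1}(T_{n+1}-T_n)+Ca_nV_n\\
&\le(Cg_nr_n-y)V_n.
\end{align*}
If $g_n\le y$ and $a_n\le y$, then $\theta_n\le Cy$. Therefore \eqref{mod} gives $|\mu+\theta_n|-\theta_n+a_n\ge cg_nr_n$ for all $n$. It follows that, for a large constant $M$ independent of $\mu$, the sequence $W=(T+M)V$ satisfies \eqref{suff} at all $n>N$. At $n\le N$ it does so for large $y$, because $LW$ is bounded there uniformly in $y$.

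Conversely, assume \eqref{sect} and let $I=[n,n']$ satisfy the premise of \eqref{An}. Since $x_k\le Ca_k/g_k$, \eqref{R} implies $n'\le Cn$, with $C$ independent of $I$. Let $y=(\sum_Ig_k^{-2})^{-1/2}$ and
\[
f_k=\frac1{\mathrm iy+g_k}\prod_{j=n}^{k-1}\frac{g_j}{\mathrm iy+g_j}\quad\text{for }k\in I,\qquad f_k=0\quad\text{otherwise}.
\]
Then $e^{-1/2}\le g_k|f_k|\le1$ on $I$. If $\mathcal G$ denotes the growth part of $\mathcal U$, then
\[
(\mathrm iy-\mathcal G)f=\delta_n-g_{n'}f_{n'}\delta_{n'+1},\qquad
\|(\mathcal U-\mathcal G)\delta_k\|_{[m]}\le2(a_k+d_k)k^m.
\]
Hence $\|(\lambda+\mathrm iy-\mathcal U)f\|_{[m]}\le Cn^m$, and \eqref{sect} gives $y\sum_Ig_k^{-1}\le C$. Consequently,
\[
\Bigl(\sum_Ig_k^{-1}\Bigr)^2\le C\sum_Ig_k^{-2}\le C\max_Ig_k^{-1}\sum_Ig_k^{-1},
\]
which is the conclusion of \eqref{An}.

ad 3.) Here $\varepsilon_n=O(1/n)$, so Theorem \ref{lyap}.2 applies. Let $V$ be the Lyapunov function constructed there. For $y\ge1$ put $\eta=(y/a)\one_{\{a_n\ge y\}}$. Then
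\[
\|\eta\|_\Dy\le A\sum_{i:\,2^{i+1}>y}y2^{-i}\le4A.
\]
Thus $W=V+W^\eta$ satisfies $c\iota\le W\le C\iota$ uniformly in $y$. If $n>N$ and $a_n\ge y$, then $-(LW)_n\ge yn$. If $a_n<y$, then $\theta_n\le Cy$ and \eqref{mod} gives $|\mu+\theta_n|-\theta_n\ge cy$. In addition, $LW\le0$ for $n>N$ and $LW\le C$ for $n\le N$. Hence \eqref{suff} holds with $m=1$ for large $y$.
\end{proof}

\begin{remark}
The condition on $a$ in item 3 holds if $cn^\gamma\le a_n\le Cn^\gamma$ for $n\ge2$ and some $\gamma>0$. The proof of item 3 also covers pure fragmentation, $g=d=0$. In that case $\iota$ and $\iota^2$ are Lyapunov functions, Proposition \ref{gen}.1 does not use $g_n>0$, and one takes $W^\eta=\Phi^\eta$. This provides a general criterion of analyticity in $X_1$ of the kind found missing in \cite{KLL}. We do not claim that this criterion is necessary, and we have no analogue of \eqref{An} for unbounded $d_n/a_n$.
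\end{remark}

\section{Examples}

\begin{example}
Let $a_n=n^\gamma$ for $n\ge2$, with $\gamma>0$, and let $g_n=n^\alpha$ and $d_n=O(a_n)$. Then $x_n$ is comparable with $n^{\gamma-\alpha}$, and our results give the following.
\begin{itemize}
\item If $\alpha<\gamma+1$, then $\varepsilon_n=O(n^{\alpha-\gamma-1})$. For every admissible kernel the semigroup is compact and has the AEG property in all $X_m$, $m\ge1$, and the problem is ill posed for $m<1$.
\item If $\alpha=\gamma+1$, the problem is ill posed in all $X_m$ for some admissible kernel.
\item If $\alpha>\gamma+1$, it is ill posed in all $X_m$ for every kernel.
\end{itemize}
Condition \eqref{An} holds if and only if $\alpha\le\gamma$. This is exactly the range covered by \eqref{old}, and in it the semigroup is analytic also in $X_1$. For $\gamma<\alpha<\gamma+1$ and $m>1$ we have AEG without analyticity.

Decay can compensate for still faster growth. Let $g_n=d_n=n^{\gamma+2\nu}$ for $n\ge2$, with $0<\nu<1$. Since $x/(1+x)\ge x-x^2$, induction in \eqref{x} gives $x_n\ge n^{-\nu}/2$ for $n\ge2$. Hence $\varepsilon\in\Dy$, and AEG holds for all $m\ge1$ and all admissible kernels.
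\end{example}

\begin{example}
Let $d=0$ and, for $n\ge2$, let $a_n=n$ and $g_n=n^2(\log n)^{-\nu}$ with $\nu>0$. Then $x_n=(\log n)^\nu/n$, and Proposition \ref{tri}.3 gives $\varepsilon_n=O((\log n)^{-\nu})$. The terms with $k\le n+n(\log n)^{-\nu}$ in the definition of $\varepsilon_n$ give a lower bound of the same order. Thus AEG holds for all admissible kernels in every $X_m$, $m>1$. It holds for all of them in $X_1$ if and only if $\nu>1$.
\end{example}

\begin{example}\label{exP}
Proposition \ref{crit} does not require admissibility. Suppose that, for some $m>1$,
\begin{equation}\label{P}
\limsup_{n\to\infty}\frac{g_n}{d_n+a_n\Delta_n^{(m)}/(mn^{m-1})}<1.
\end{equation}
As $n^{-m}\Delta_n^{(m)}$ increases with $m$, both $\iota^m$ and $\iota^{m'}$, with $m'$ slightly larger than $m$, are Lyapunov functions. Hence AEG holds in $X_m$.

For an admissible kernel, \eqref{P} allows $g_n=cna_n$ with small $c$ and $d=0$, in which case \eqref{R} fails. Condition \eqref{P} also follows from the hypotheses under which \cite[Theorem 2, item 1]{BJS} proves generation. Finally, $\Delta_n^{(m)}\ge n^m-n(n-1)^{m-1}$, so \eqref{P} holds for \emph{every} kernel if
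\[
\limsup_{n\to\infty}\frac{g_n}{d_n+(1-1/m)a_n}<1.
\]
This includes the kernel that detaches one monomer at a time, which is excluded in \cite[Example 6.4]{BJS}.
\end{example}

\begin{example}
The assumption $\min\{g_n,d_n\}=o(n^2a_n)$ in Theorem \ref{main}.3 is sharp. Let $a_n=n$, $g_n=n^3$ and $d_n=n^3+n^2$ for $n\ge2$, so that $\min\{g_n,d_n\}=n^2a_n$. Then
\[
x_n=\frac1{n^2}+\Bigl(1+\frac1n\Bigr)\frac{x_{n-1}}{1+x_{n-1}},\qquad n\ge2,
\]
and $x_n\le3/n$ by induction. Hence \eqref{R} fails. However, for every kernel and $m\ge1$,
\[
(L\iota^m)_n\le n^{m+1}\bigl(m(m-2)+o(1)\bigr).
\]
By Propositions \ref{gen} and \ref{crit}, the problem is well posed and has the AEG property in $X_m$ for all $1\le m<2$.
\end{example}

\end{document}
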